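\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\myendproof}{\hspace*{\fill}{\bf\small Q.E.D.}\par\medskip}
\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{{\bf R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Derivation of the Hartree equation for Coulomb bosons\\
by decoupling finitely many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Erd\H os and Yau that the density
matrices of $N$ bosons with a mean field Coulomb interaction, started from a
product state, converge to products of the solution to the Hartree equation.
We show that the wave function changes little in norm if $k$ of the particles
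are decoupled from the others and evolved by the Hartree equation. The
ingredients are the Duhamel formula and an elementary law of large numbers.
The proof covers both signs of the potential and all $H^1$ data, and it gives
the rate $N^{-1/2}$ in trace norm.
\end{abstract}

\section{Introduction}

In a system of $N$ bosons with pair potential $N^{-1}V$, each particle feels
the average of the potentials created by the others. If the particles were
independent, with a common wave function $\psi$, then by the law of large
numbers this average would be close to $V*|\psi|^2$. One thus expects $\psi$
to solve the Schr\"odinger equation with this self-consistent potential, which
is the {\it Hartree equation}. The difficulty is that the interaction destroys
the independence at once.

The first rigorous results are due to Hepp \cite{H} and Ginibre and Velo
\cite{GV-1} for coherent states, and to Spohn \cite{Sp} for a fixed number of
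particles and bounded $V$; see also \cite{BGM}. Erd\H os and Yau \cite{EY}
settled the Coulomb case with a fixed number of particles. They cut off the
singularity, estimated all powers of the energy, and proved uniqueness for the
BBGKY hierarchy in a Sobolev space of density matrices. Other proofs were
given by Fr\"ohlich, Knowles and Schwarz \cite{FKS}, using a graph expansion,
and by Rodnianski and Schlein \cite{RoS}, using Fock space. The latter method
gives the rate $N^{-1/2}$, which was improved to the optimal $N^{-1}$ in
\cite{CLS}.

The simplest earlier proof that we know, and the closest to ours, is the
counting method of Pickl \cite{P} and of Knowles and Pickl \cite{KP}. It is
also the basis of the recent papers \cite{BG,LW,Ma}. Let $p_j$ be the
projection onto the Hartree solution $\psi_t$ in the $j$-th variable, and let
$q_j=1-p_j$. One differentiates $\alpha=\|q_1\Psi_{N,t}\|^2$, where
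$\Psi_{N,t}$ is the $N$-body wave function, and splits the resulting
commutator into blocks according to $p_1,q_1,p_2,q_2$. The blocks are small
for different reasons. The one that connects $p_1p_2$ to $q_1q_2$ needs a
separate argument, which in \cite{P} uses the powers $\pm1/2$ of the counting
operator $N^{-1}\sum_j q_j$. After Gronwall's inequality, two more
inequalities lead from one particle to $k$ particles and from there to the
trace norm.

Our starting point is that $\alpha$ is the minimum of
$\|\Psi_{N,t}-\psi_t\otimes\Theta\|^2$ over all $\Theta$, and that there is no
need to follow the minimizer. We take for $\Theta$ the exact Schr\"odinger
evolution of the other particles, as if the first one were absent. Then we are
comparing two solutions of Schr\"odinger equations whose Hamiltonians differ
by a multiplication operator, the empirical potential minus the Hartree
potential. By the Duhamel formula it suffices to bound the mean square of this
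function, which is a question about ordinary probability densities. One of our
two densities is symmetric, and in the other the first particle is independent
of the rest. Integrating a single test function against both gives the bound.

The projections, the commutator, its block decomposition and the counting
operator all disappear in this way. We can decouple $k$ particles as easily as
one, so the trace norm estimate for every $k$ is immediate. No hierarchy,
cutoff or many-body energy estimate is used either.

\medskip

Several of the ideas come from earlier work. From \cite{P,KP} we take the plan
of closing a Gronwall inequality for one quantity, and the observation that
Hardy's inequality has to be applied only to $\psi_t$. Comparing a system with
the same system without one particle is the cavity method of statistical
physics \cite{MPV}. Comparison with decoupled particles is a standard tool for
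interacting diffusions, either by coupling \cite{Sz} or by a change of measure
\cite{J,La}. Bounding a variance by means of symmetry, as in
Lemma \ref{lemma:lln}, is in the spirit of Stein's method \cite{Ch}. A
different norm approximation of $\Psi_{N,t}$, based on Bogoliubov theory, is
proved in \cite{LNS}. We are not aware of an earlier derivation of the Hartree
equation by the present argument.

\section{Many-body evolution and the Hartree equation}

Let $V(x)=\pm\mu|x|^{-1}$ on $\bR^3$, with $\mu>0$, and let
\[
   H_N=-\frac12\sum_{\ell=1}^N\Delta_{x_\ell}
       +\frac1N\sum_{1\le\ell<j\le N}V(x_\ell-x_j).
\]
For a normalized $\psi_0\in L^2(\bR^3)$ we set
$\Psi_{N,t}:=e^{-itH_N}\psi_0^{\otimes N}$. This function is symmetric, because
$H_N$ commutes with permutations of the variables. For $k\le N$ its
$k$-particle density matrix $\gamma^{(k)}_{N,t}$ is determined by
\[
   \Tr\big[K\gamma^{(k)}_{N,t}\big]
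   =\big\langle\Psi_{N,t},(K\otimes I)\Psi_{N,t}\big\rangle
\]
for all bounded operators $K$ on $L^2(\bR^{3k})$. These density matrices form
the solution of the finite Schr\"odinger hierarchy with product initial data,
which is how they are referred to in \cite{EY}. The Hartree equation is
\begin{equation}\label{eq:hartree}
   i\partial_t\psi_t=-\frac12\Delta\psi_t+U_t\psi_t,
   \qquad U_t:=V*|\psi_t|^2,
\end{equation}
and $\gamma^{(k)}_{\psi_t}$ denotes the projection onto $\psi_t^{\otimes k}$.

We use three classical facts, the last two of which serve to define the
dynamics.
\begin{itemize}
\item[(a)] {\it Hardy's inequality} \cite[Section X.2]{RS}. For
$u\in H^1(\bR^3)$ and $y\in\bR^3$ we have
$\int|x-y|^{-2}|u(x)|^2\rd x\le4\|\nabla u\|^2$.
\item[(b)] {\it Kato's theorem} \cite[Theorem X.16]{RS}. The Hamiltonian of
$n$ particles with Coulomb pair interactions, of any sign and strength, is
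self-adjoint on $H^2(\bR^{3n})$.
\item[(c)] {\it Solvability of the Hartree equation} \cite{GV-2,Ca}. For
normalized $\psi_0\in H^1(\bR^3)$, equation (\ref{eq:hartree}) has a unique
solution in $C(\bR_+,H^1)\cap C^1(\bR_+,H^{-1})$. It satisfies $\|\psi_t\|=1$
and $\sup_{t\ge0}\|\nabla\psi_t\|<\infty$.
\end{itemize}
Let $M:=2\mu\sup_{t\ge0}\|\nabla\psi_t\|$. By (a) and the Schwarz inequality,
for all $y$ and $t$,
\begin{equation}\label{eq:M}
   \int V(x-y)^2|\psi_t(x)|^2\rd x\le M^2,\qquad |U_t(y)|\le M .
\end{equation}

\begin{theorem}\label{thm:main}
Let $V(x)=\pm\mu|x|^{-1}$, let $\psi_0\in H^1(\bR^3)$ be normalized, and let
$\psi_t$ solve (\ref{eq:hartree}). Then for $1\le k<N$ and $t\ge0$
\begin{equation}\label{eq:main}
   \Tr\Big|\gamma^{(k)}_{N,t}-\gamma^{(k)}_{\psi_t}\Big|
   \le\sqrt{\frac kN}\,\big(e^{10kMt}-1\big).
\end{equation}
Consequently, for each $k$,
\begin{equation}\label{eq:weak}
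   \lim_{N\to\infty}\int_0^\infty
   \Tr\Big[K(t)\big(\gamma^{(k)}_{N,t}-\gamma^{(k)}_{\psi_t}\big)\Big]\rd t=0
\end{equation}
for every measurable family $K(t)$ of compact operators on $L^2(\bR^{3k})$
with $\int_0^\infty\|K(t)\|\,\rd t<\infty$.
\end{theorem}

\noindent
{\it Remark 1:} Theorem 2.1 of \cite{EY} asserts, for $\psi_0\in H^2$, that
$\gamma^{(k)}_{N,t}\to\gamma^{(k)}_{\psi_t}$ in the weak* topology of
$L^\infty(\bR_+,\langle t\rangle^{-1}\rd t,{\cal L}^1)$ for each $k$. Here
${\cal L}^1$ is the trace class and $\langle t\rangle=(1+t^2)^{1/2}$. By
definition this means that (\ref{eq:weak}) holds whenever
$\int_0^\infty\|K(t)\|\langle t\rangle\rd t<\infty$. That theorem is therefore
contained in Theorem \ref{thm:main}.

\medskip\noindent
{\it Remark 2:} The proof applies to any real even potential with
$\|Vu\|\le C\|u\|_{H^1}$ and any Hartree solution with the properties in (c).
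One takes $M=C\sup_t\|\psi_t\|_{H^1}$.

\medskip\noindent
{\it Convention:} We write $\|\cdot\|$ for the $L^2$ norm of a function and
for the norm of an operator. Integrals in which no variable is indicated are
over $\bR^{3N}$.

\section{Structure of the proof}

We introduce the comparison dynamics, state two estimates for it, and deduce
the theorem. The estimates are proved in Sections \ref{sec:duhamel} and
\ref{sec:fluct}.

\subsection{Decoupling of $k$ particles}

Fix $1\le k<N$ and write $\Psi_t:=\Psi_{N,t}$. The Hamiltonian of the last
$N-k$ particles, with the coupling constant unchanged, is
\[
   \wt H:=-\frac12\sum_{\ell=k+1}^N\Delta_{x_\ell}
       +\frac1N\sum_{k<\ell<j\le N}V(x_\ell-x_j).
\]
We define
\[
   \Phi_t:=\psi_t^{\otimes k}\otimes e^{-it\wt H}\psi_0^{\otimes(N-k)},
   \qquad D(t):=\|\Psi_t-\Phi_t\|.
\]
Thus $\|\Phi_t\|=1$, $\Phi_0=\Psi_0$, and $D$ is continuous. The two
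evolutions differ by the potential
\[
   W_t:=\sum_{\ell=1}^kW_{\ell,t},\qquad
   W_{\ell,t}:=\frac1N\sum_{j=\ell+1}^NV(x_\ell-x_j)-U_t(x_\ell).
\]

\begin{proposition}[Duhamel estimate]\label{prop:duhamel}
For all $t\ge0$
\[
   D(t)\le\int_0^t\|W_s\Phi_s\|\,\rd s .
\]
\end{proposition}

\begin{proposition}[Fluctuation bound]\label{prop:fluct}
For all $t\ge0$
\[
   \|W_t\Phi_t\|\le kM\Big(3\sqrt{k/N}+10D(t)\Big).
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

The two propositions and Gronwall's inequality give
\begin{equation}\label{eq:D}
   D(t)\le\frac3{10}\sqrt{\frac kN}\,\big(e^{10kMt}-1\big).
\end{equation}
The density matrix of the first $k$ particles in the state $\Phi_t$ is exactly
$\gamma^{(k)}_{\psi_t}$. Hence for $\|K\|\le1$
\[
   \Big|\Tr K\big(\gamma^{(k)}_{N,t}-\gamma^{(k)}_{\psi_t}\big)\Big|
   =\Big|\langle\Psi_t,(K\otimes I)\Psi_t\rangle
        -\langle\Phi_t,(K\otimes I)\Phi_t\rangle\Big|\le2D(t).
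\]
Taking the supremum over $K$ and using (\ref{eq:D}), we get (\ref{eq:main}).
The integrand in (\ref{eq:weak}) then tends to zero for each $t$ and is bounded
by $2\|K(t)\|$, so (\ref{eq:weak}) follows by dominated convergence.
\myendproof

\section{Comparison of the two evolutions}\label{sec:duhamel}

\noindent
{\it Proof of Proposition \ref{prop:duhamel}.}
Each pair $\ell<j$ occurs in $\wt H$ if $\ell>k$, and in $W_{\ell,s}$ if
$\ell\le k$. By the product rule and (\ref{eq:hartree}),
\begin{equation}\label{eq:Phi}
   i\partial_s\Phi_s
   =\Big[\sum_{\ell=1}^k\Big(-\frac12\Delta_{x_\ell}+U_s(x_\ell)\Big)
     +\wt H\Big]\Phi_s=(H_N-W_s)\Phi_s .
\end{equation}
Since $\Phi_0=\Psi_0$, the Duhamel formula reads
\begin{equation}\label{eq:duh}
   \Phi_t-\Psi_t=i\int_0^te^{-i(t-s)H_N}W_s\Phi_s\,\rd s ,
\end{equation}
and the claim follows by unitarity.

We check that there is enough regularity for this calculation. By (b) and (c),
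each factor of $\Phi_s$ is continuous in $L^2$ and $C^1$ in $H^{-2}$ as a
function of $s$. The same is then true of $\Phi_s$, and (\ref{eq:Phi}) holds in
$H^{-2}(\bR^{3N})$. By (a), applied in the variable $x_\ell$, each
$W_{\ell,s}\Phi_s$ is continuous in $L^2$. For $\chi\in H^2(\bR^{3N})$, the
function $\chi_s:=e^{-i(s-t)H_N}\chi$ stays in $H^2$ and is $C^1$ in $L^2$.
Therefore
$\partial_s\langle\chi_s,\Phi_s\rangle=i\langle\chi_s,W_s\Phi_s\rangle$, and
integration over $[0,t]$ gives (\ref{eq:duh}) tested against $\chi$.
\myendproof

\section{Fluctuations of the mean field}\label{sec:fluct}

\noindent
{\it Proof of Proposition \ref{prop:fluct}.}
We use the following law of large numbers, which is proved at the end of the
section. What matters for Gronwall's inequality is that the bound is linear in
$\|\Psi-\Phi\|$.

\begin{lemma}\label{lemma:lln}
Let $\psi\in L^2(\bR^3)$ and $\Psi,\Phi\in L^2(\bR^{3N})$ be normalized.
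Suppose that $\Psi$ is symmetric and that $\Phi$ has the form
$\psi(x_1)\Theta(x_2,\ldots,x_N)$. Let $F$ be a measurable function from
$\bR^3$ to a separable real Hilbert space $E$, with $|F(y)|_E\le B$ for all $y$
and $\int F(y)|\psi(y)|^2\rd y=0$. Then $S:=\frac1N\sum_{j=1}^NF(x_j)$
satisfies
\[
   \big\|\,|S|_E\,\Phi\big\|\le B\Big(\frac1{\sqrt N}+5\|\Psi-\Phi\|\Big).
\]
\end{lemma}

We fix $t$ and drop it from the notation. Let $E$ be the space of real
functions in $L^2(\bR^3,|\psi(x)|^2\rd x)$, and let $V_y:=V(\cdot-y)$ be the
potential of a point charge at $y$. By (\ref{eq:M}) we have $|V_y|_E\le M$ and
$|U|_E\le M$, and by Fubini's theorem $\int V_y|\psi(y)|^2\rd y=U$ in $E$. So
the lemma applies to
\[
   F(y):=V_y-U,\qquad S=\frac1N\sum_{j=1}^NV_{x_j}-U,\qquad B=2M .
\]

Let $\ell\le k$. Then $W_\ell=w(x_\ell)$, where
\[
   w:=\frac1N\sum_{j>\ell}V_{x_j}-U=S-\frac1N\sum_{j\le\ell}V_{x_j}\in E .
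\]
The first expression shows that $w$ does not depend on $x_\ell$, and the second
that $|w|_E\le|S|_E+kM/N$. The variable $x_\ell$ enters $\Phi$ only through the
factor $\psi(x_\ell)$, and $\int w(x_\ell)^2|\psi(x_\ell)|^2\rd x_\ell=|w|_E^2$.
Integrating over $x_\ell$ first, we obtain
\[
   \|W_\ell\Phi\|=\big\|\,|w|_E\,\Phi\big\|
   \le\big\|\,|S|_E\,\Phi\big\|+\frac{kM}N
   \le M\Big(\frac2{\sqrt N}+10D+\frac kN\Big).
\]
Both $N^{-1/2}$ and $k/N$ are at most $\sqrt{k/N}$, so summing over $\ell\le k$
proves the proposition.
\myendproof

\medskip\noindent
{\it Proof of Lemma \ref{lemma:lln}.}
By scaling we may take $B=1$. Write $\sigma:=\big\|\,|S|_E\,\Phi\big\|$ and
$R:=\Psi-\Phi$, and consider the function
\[
   G:=\big\langle S,\,S-F(x_1)\big\rangle_E ,\qquad |G|\le2|S|_E\le2 .
\]
Since $S$ and $|\Psi|^2$ are symmetric, $\int G|\Psi|^2$ does not change if we
replace $F(x_1)$ by any $F(x_j)$, or by their average $S$. Thus
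\[
   \int G\,|\Psi|^2=0 .
\]
For $j\ne1$ we have $\int\langle F(x_j),F(x_1)\rangle_E|\Phi|^2=0$, as one sees
by integrating over $x_1$ first. Thus
\[
   \int G\,|\Phi|^2=\sigma^2-\frac1N\int|F(x_1)|_E^2\,|\Phi|^2
   \ge\sigma^2-\frac1N .
\]
We subtract these relations. By
$\big||\Phi|^2-|\Psi|^2\big|\le2|\Phi||R|+|R|^2$ and the Schwarz inequality,
\[
   \sigma^2-\frac1N\le\int|G|\,\big(2|\Phi||R|+|R|^2\big)
   \le4\sigma\|R\|+2\|R\|^2 .
\]
This says that $(\sigma-2\|R\|)^2\le N^{-1}+6\|R\|^2$. Hence
$\sigma\le N^{-1/2}+(2+\sqrt6)\|R\|\le N^{-1/2}+5\|R\|$.
\myendproof

\end{document}
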